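\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{{\bf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\dv}{\mathop{\rm div}}

\begin{document}

\title{Oblique derivative problem for parabolic equations\\
with a vector field measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the oblique derivative problem for a parabolic equation whose coefficients are measurable functions of $t$. No regularity in time is imposed on the vector field either. If the domain is of class ${\cal C}^1$ and the field has vanishing mean oscillation in $x$, we prove unique solvability, with a non-tangential estimate of the gradient, in all anisotropic spaces $L_{p,q}$. In a Lipschitz domain this estimate can fail for all $p$ at once, already for the heat equation in the plane. We also show that the Neumann problem with real coefficients independent of the transversal variable can be unsolvable in every $L_p$. This happens for symmetric parabolic operators if $n\ge2$, and for non-symmetric elliptic operators if $n\ge3$. The same holds for elliptic operators under the Carleson condition if $n\ge3$.
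\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$, and put $Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$. We study the problem
\begin{equation}\label{P}
\begin{gathered}
{\cal L}_0u\equiv\partial_tu-a^{ij}(t)D_iD_ju=0\quad\mbox{in }Q,\\
\gamma(x,t)\cdot Du=g\quad\mbox{on }\Sigma,\qquad u|_{t=0}=0.
\end{gathered}
\end{equation}
The real symmetric matrix $A(t)=\{a^{ij}(t)\}$ is merely measurable, with eigenvalues in $[\nu,\nu^{-1}]$. The real field $\gamma$ is measurable and satisfies
\begin{equation}\label{obl}
|\gamma|\le\gamma_0^{-1},\qquad \gamma\cdot\bn\ge\gamma_0>0,
\end{equation}
where $\bn$ is the exterior unit normal.

Krylov \cite{Kr1} showed that coercive estimates for ${\cal L}_0$ need no continuity of $A$; see also \cite{KN0}. Kozlov and Nazarov \cite{KN} extended this to the oblique derivative problem. They estimated $d^\mu\partial_tu$ and $d^\mu D^2u$ in mixed norms for $-\frac1p<\mu<1-\frac1p$, where $d$ is the distance to the boundary. Their field, however, cannot be as rough as the equation. It is Lipschitz in $x$ and $\frac12$-H\"older in $t$, or it belongs to a Besov space, and their paper ends with a discussion of how far this can be weakened. Boundary coefficients are also assumed to have some smoothness in time in \cite{LSU,DG}. Such assumptions exclude even the conormal field $A(t)\bn$. For the conormal problem in divergence form, Dong, Jung and Kim \cite{DJK} allow measurable dependence on $t$, but they estimate $Du$ in $Q$ and not on $\Sigma$.

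The estimates of \cite{KN} do need some smoothness in time. Indeed, let $w(x_2,t)$ be caloric with $D_2w(0,t)=k(t)$. Then $u=x_1+w$ satisfies $\gamma\cdot Du=0$ on $\{x_2=0\}$ for $\gamma=(k(t),-1)$. If the above norms of $u$ are locally finite, the trace theorem gives $k$ positive fractional smoothness. For a measurable field the natural question is therefore whether $Du$ is as good on the boundary as $g$ is:
\begin{equation}\label{est}
\|{\cal N}(Du)\|_{L_p(\Sigma)}\le C\|g\|_{L_p(\Sigma)}.
\end{equation}
Here ${\cal N}$ is the non-tangential maximal function. For the heat equation with $\gamma=\bn$, estimate (\ref{est}) holds in ${\cal C}^1$ cylinders for $1<p<\infty$ (Fabes and Rivi\`ere \cite{FR}) and in Lipschitz cylinders for $1<p\le2$ (Brown \cite{Br}). We show that the first result survives the removal of all regularity in time, and that the second is lost for every $p$.

Theorem \ref{C1} gives unique solvability of (\ref{P}) and estimate (\ref{est}), for all $1<p<\infty$ and in both mixed-norm scales of \cite{KN}. It assumes only that $\partial\Omega\in{\cal C}^1$ and that $\gamma$ has vanishing mean oscillation in $x$. It also bounds $d^\mu\partial_tu$ and $d^\mu D^2u$ for $\mu>1-\frac1p$. We do not treat coefficients $a^{ij}$ depending on $x$ in this theorem.

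Theorem \ref{Lip} concerns the heat equation in the plane and a field whose angle with the normal depends on $t$ alone. On a ${\cal C}^1$ boundary such a field is covered by Theorem \ref{C1}. We construct an example, with an arbitrarily small Lipschitz constant of the boundary and with smooth $g$, in which ${\cal N}(Du)\notin L_1$.

This bears on a well-known question. Consider the Neumann problem in $\R^n_+$ for a divergence form operator with real coefficients independent of $x_n$. Is it solvable in $L_p$ for \emph{some} $p>1$? In the elliptic case the answer is positive for symmetric matrices \cite{KP} and for all matrices if $n=2$ \cite{KR}. For $n\ge3$ the regularity problem was solved in \cite{HKMP}, and the Neumann problem remained open. Under the Carleson condition on the coefficients, solvability is known if the Carleson norm is small \cite{DPR} or if $n=2$ \cite{DHP}. For parabolic operators, the $L_2$ theory of \cite{AEN} solves the Neumann problem under additional structural assumptions, and \cite{DLP} treats small Carleson norms. Theorems \ref{sym} and \ref{ell} give a negative answer for symmetric parabolic operators with $n\ge2$, and for both elliptic classes with $n\ge3$. We know of no earlier examples in which all $p$ fail. As usual for this question, the negative results concern energy solutions.

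Several ideas are borrowed. The passage to ${\cal C}^1$ domains follows the scheme of \cite{FR}. The treatment of mean oscillation in $x$ by sharp functions follows \cite{Kr2}. A skew-symmetric part of the matrix was used to destroy solvability for a given $p$ in \cite{KKPT,KR}. Travelling symmetric media were used in \cite{Sym} to disprove the $L_2$ Dirichlet estimate. Iterated oscillations underlie the interior counterexamples of \cite{DL,LST}, and Lemma \ref{AL} is proved by the method of \cite{AL}.

Section \ref{pre} contains the facts on singular integrals and potentials. The half-space is treated in Section \ref{half} and ${\cal C}^1$ cylinders in Section \ref{bdd}. Sections \ref{lip} and \ref{neu} contain the counterexamples and are independent of Sections \ref{pre}--\ref{bdd}.\medskip

We write $x=(x',x_n)$. The letter $X$ stands for either of the spaces
$$
L_{p,q}=L_q(dt\to L_p(dx)),\qquad \widetilde L_{p,q}=L_p(dx\to L_q(dt)),\qquad 1<p,q<\infty,
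$$
on $Q$, on $\Sigma$ or on $\R^{n-1}\times\R$. The parabolic distance is $\varrho=|x-y|+|t-s|^{1/2}$. The function ${\cal N}w(x,t)$ is the supremum of $|w|$ over the cone $\{(y,s)\in Q:\varrho<2d(y)\}$, and non-tangential limits are taken in these cones. A cube in $\R^{n-1}\times\R$ is a set $P=B\times I$, where $B$ is a cube of side $r$ and $|I|=r^2$. Its parabolic dilates are $2^jP$, and $\langle h\rangle_P$ is the mean of $h$ over $P$. The maximal function ${\cal M}h$ and the sharp function $h^\#$ are defined with these cubes, and ${\cal M}_rh=({\cal M}|h|^r)^{1/r}$. We put $A(t)=I$ outside $(0,T)$. Positive constants $C$ and $\sigma$ may change from line to line.

\section{Preliminary results}\label{pre}

\subsection{Singular integrals}

A kernel on $\R^{n-1}\times\R$ is called standard if it is bounded by $C\varrho^{-n-1}$ and changes by at most $C\delta\varrho^{-n-2}$ when one of the two points moves a distance $\delta\le\varrho/2$. A Calder\'on--Zygmund operator is an $L_2$-bounded operator with a standard kernel. The following facts are classical, see \cite{Ch}. The mixed norms are reached by extrapolation from Muckenhoupt weights, see \cite{DK}.

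\begin{prop}\label{CZ}
{\rm (i)} Calder\'on--Zygmund operators, their maximal truncations and ${\cal M}_r$, $1\le r<\min\{p,q\}$, are bounded in $X$. Also $\|h\|_X\le C\|h^\#\|_X$ for $h\in X\cap L_2$.

{\rm (ii)} If ${\cal T}$ is a Calder\'on--Zygmund operator and $r>1$, then the mean oscillation of ${\cal T}h$ over a cube $P$ is at most $C\sum_{j\ge1}2^{-j}\langle|h|^r\rangle_{2^jP}^{1/r}$.

{\rm (iii)} Let ${\cal T}$ be an integral operator with a bounded standard kernel. If $\langle|{\cal T}1_P|+|{\cal T}^*1_P|\rangle_P\le C$ for all cubes, then ${\cal T}$ is bounded in $L_2$. The bound depends only on $C$, $n$ and the constants in the definition of a standard kernel.
\end{prop}

For the next statement see \cite{Da,Ma}.

\begin{prop}\label{odd}
Let $k$ be an odd function on $\R^n\setminus\{0\}$ with $|D^\alpha k(z)|\le C_\alpha|z|^{1-n-|\alpha|}$ for all $\alpha$. On a graph with Lipschitz constant at most $\frac12$, the truncated integrals with kernel $k(x-y)$ converge almost everywhere for each density in $L_2$. Their $L_2$ norms are bounded in terms of $n$ and the constants $C_\alpha$.
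\end{prop}

An operator is called causal if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. We use the method of continuity in the following form.

\begin{lem}\label{cont}
Let $V$ be bounded and causal, and let $\|\phi\|\le C\|\phi+\theta V\phi\|$ for all $\phi$ and all $\theta\in[0,1]$. Then each $I+\theta V$ has a causal inverse of norm at most $C$.
\end{lem}

\begin{proof}
Start at $\theta=0$ and advance in finitely many steps by Neumann series. All terms of these series are causal.
\end{proof}

\subsection{The single layer potential}

Let $\Gamma(x-y;t,s)$ be the fundamental solution of ${\cal L}_0$. It vanishes for $t\le s$, and for $t>s$ it is the Gaussian with Fourier transform $\exp(-\int_s^tA(\tau)\xi\cdot\xi\,d\tau)$. The kernel $G=D\Gamma$ is odd in $z$ and satisfies
\begin{equation}\label{gauss}
|D_z^\alpha G|+(t-s)\big(|\partial_tD_z^\alpha G|+|\partial_sD_z^\alpha G|\big)\le
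\frac{C_\alpha\,e^{-\sigma|z|^2/(t-s)}}{(t-s)^{(n+1+|\alpha|)/2}}.
\end{equation}
Fix a smooth function $\omega$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\begin{gather*}
{\cal S}\phi(x,t)=\int_\Sigma\Gamma(x-y;t,s)\phi(y,s)\,dS_yds,\\
{\cal K}^\eps\phi(x,t)=\int_\Sigma\omega\Big(\frac{t-s}{\eps^2}\Big)D\Gamma(x-y;t,s)\phi(y,s)\,dS_yds,\qquad (x,t)\in\Sigma.
\end{gather*}

\begin{lem}\label{pot}
{\rm (i)} Let $\Omega$ be a bounded ${\cal C}^1$ domain and $\phi\in X(\Sigma)$. Then ${\cal K}\phi=\lim_{\eps\to0}{\cal K}^\eps\phi$ exists almost everywhere, and
$$
\|{\cal K}\phi\|_X+\|{\cal N}(D{\cal S}\phi)\|_X+\|{\cal N}(d\,D^2{\cal S}\phi)\|_X\le C\|\phi\|_X .
$$
Almost everywhere on $\Sigma$ there is a non-tangential limit
\begin{equation}\label{jump}
D{\cal S}\phi=\frac{\phi\,\bn}{2A(t)\bn\cdot\bn}+{\cal K}\phi .
\end{equation}

{\rm (ii)} Let $\psi\in{\cal C}^1(\R^{n-1})$ and $|D\psi|\le\lambda\le\frac12$. Let ${\cal K}_\psi$ be the same operator for the graph of $\psi$, with $t\in\R$ and with the measure $dy'ds$. Then $\|{\cal K}_0\|\le C$ and $\|{\cal K}_\psi-{\cal K}_0\|\le C\lambda$ in $X$, where $C=C(n,\nu,p,q)$.
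\end{lem}

\begin{proof}
Let $G$ be any kernel that is odd in $z$ and satisfies (\ref{gauss}) in the cone $|z_n|\le|z'|$. On a graph with Lipschitz constant at most $\frac12$, the kernels $\omega((t-s)/\eps^2)G(x-y;t,s)$ are standard, uniformly in $\eps$. Apply the corresponding operator to $1_{B\times I}$ and fix $t$. The result is $\int_Bk(x-y)\,dy'$, where
$$
k(z)=\int_I\omega\big((t-s)/\eps^2\big)G(z;t,s)\,ds .
$$
After multiplication by an even cut-off function of the cone, homogeneous of degree zero, $k$ satisfies the assumptions of Proposition \ref{odd} uniformly in $\eps$, $t$ and $I$. The adjoint is treated in the same way. By Proposition \ref{CZ} the truncated operators, and their supremum over $\eps$, are bounded in $X$.

We apply this to $G=D\Gamma$. We also apply it, on the graph of $\psi/(2\lambda)$, to
$$
G=\lambda^{-1}\big(D\Gamma(z',2\lambda z_n;t,s)-D\Gamma(z',0;t,s)\big).
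$$
This gives the bounds for ${\cal K}$ and those in (ii), provided that the limits exist.

It suffices to prove their existence for Lipschitz $\phi$ with compact support. We may restrict $s$ to a bounded interval and replace $\phi(y,s)$ by $\phi(y,t)$, since the error is an absolutely convergent integral. Integration in $s$ then gives odd kernels $k_\eps(x-y)$, $\eps\ge0$. Proposition \ref{odd} applies to $k_0$. The difference $k_\eps(z)-k_0(z)1_{|z|>\eps}$ is odd and bounded by $C\eps(|z|+\eps)^{-n}$. Its contribution tends to zero, because the ${\cal C}^1$ surface dilated by $1/\eps$ tends to a plane.

Now let $(x,t)$ lie in the cone with vertex $(x^0,t^0)$, and let $\eps=|x-x^0|$. By (\ref{gauss}),
\begin{equation}\label{diff}
D{\cal S}\phi(x,t)-{\cal K}^\eps\phi(x^0,t^0)
\end{equation}
is the integral of $\phi$ against a kernel bounded by $C\eps(\eps+\varrho)^{-n-2}$, where $\varrho$ is the distance to $(x^0,t^0)$. The same is true of $\eps D^2{\cal S}\phi(x,t)$. Both expressions are therefore bounded by $C{\cal M}\phi(x^0,t^0)$, and the maximal estimates follow.

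By these estimates it suffices to check (\ref{jump}) for continuous $\phi$. Let $t^0$ be a Lebesgue point of $A$, and dilate by $1/\eps$. By dominated convergence, the limit of (\ref{diff}) can be computed for a half-space, the constant matrix $A(t^0)$ and a constant density. Integrate first over the boundary plane. The second term gives zero by oddness. The first becomes the time integral of the derivative of a one-dimensional heat kernel, and equals $\phi\bn/(2A(t^0)\bn\cdot\bn)$.
\end{proof}

By (\ref{jump}), the boundary condition for $u={\cal S}\phi$ reads
\begin{equation}\label{ie}
\phi+\beta\cdot{\cal K}\phi=\frac{2A\bn\cdot\bn}{\gamma\cdot\bn}\,g,\qquad\mbox{where}\quad
\beta=\frac{2A\bn\cdot\bn}{\gamma\cdot\bn}\,\gamma .
\end{equation}
The operator $\beta\cdot{\cal K}$ is in general neither small nor compact, and its coefficients cannot be frozen in $t$.

\section{Oblique derivative problem in the half-space}\label{half}

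In this section $\Omega=\R^n_+$, $t\in\R$ and $\theta\in[0,1]$. In accordance with (\ref{ie}), $\beta$ is a bounded real field with $\beta_n=-2a^{nn}(t)$. Constants depend only on $n$, $\nu$, $\sup|\beta|$ and $X$.

\subsection{The resolvent kernel}

Here $\beta=\beta(t)$. Write $\int_s^tA\,d\tau=\left(\begin{smallmatrix}A'&c\\ c^\top&m\end{smallmatrix}\right)$ and $S=A'-cc^\top/m$. The eigenvalues of $S/(t-s)$ lie in $[\nu,\nu^{-1}]$. The Fourier transform of $\Gamma$ in $x'$, at a complex frequency $\zeta=\xi+i\eta$, is
\begin{equation}\label{FG}
\widehat\Gamma=(4\pi m)^{-\frac12}\exp\Big(-\frac{x_n^2}{4m}-\frac{ix_n\,c\cdot\zeta}{m}-S\zeta\cdot\zeta\Big).
\end{equation}
Thus ${\cal K}_0$ becomes the Volterra operator with kernel
$$
K(\zeta;t,s)=i(4\pi m)^{-\frac12}e^{-S\zeta\cdot\zeta}\,\big(\zeta,\,-c\cdot\zeta/m\big).
$$

\begin{lem}\label{L2}
For real $\xi$ with $|\xi|=1$ and for $\phi\in L_2(\R)$,
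$$
\|\phi\|_2\le C\|\phi+\theta\beta\cdot K(\xi)\phi\|_2 .
$$
\end{lem}

\begin{proof}
Put $F=\phi+\theta\beta\cdot K\phi$, $v(x_n,t)=\int\widehat\Gamma\phi\,ds$ and $v_0=v(0,\cdot)$. A prime on $v$ denotes $D_n$. The Fourier transform in $x_n$ shows that $v,v'\in L_2(\R^2)$. We have
\begin{equation}\label{1d}
\partial_tv-a^{nn}v''-2i\ell v'+\alpha v=\phi(t)\delta(x_n),
\end{equation}
where $\ell=\sum_{j<n}a^{jn}\xi_j$ and $\alpha=\sum_{j,l<n}a^{jl}\xi_j\xi_l\ge\nu$. Differentiate (\ref{FG}) and use $m$ as the variable of integration in the term containing $x_n/(2m)$. This gives, in $L_2(\R)$,
$$
v'(\pm0,\cdot)=\mp\frac{\phi}{2a^{nn}}+K_n\phi,\qquad K_j\phi=i\xi_jv_0\quad(j<n).
$$

Let $W=(i\xi v,v')$. Multiplying (\ref{1d}) by $\overline v$ on each half-plane, we get
$$
E_\pm\equiv\iint_{\pm x_n>0}AW\cdot\overline W\,dx_ndt
={\rm Re}\int\Big(\frac\phi2\mp a^{nn}K_n\phi\Big)\overline{v_0}\,dt .
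$$
The tangential components of $\beta$ contribute to $F\overline{v_0}$ a purely imaginary term. Hence
$$
{\rm Re}\int F\overline{v_0}\,dt=(1+\theta)E_++(1-\theta)E_-\ge E_+\ge\nu\|v_0\|_2^2 .
$$
It follows that $\|v_0\|_2\le C\|F\|_2$ and
$$
\nu\|v'\|_2^2\le E_++E_-\le C\|\phi\|_2\|F\|_2 .
$$

Let $w$ and $v_e$ be the odd and even parts of $v$ in $x_n$. Then $\partial_tw-a^{nn}w''+\alpha w=2i\ell v_e'$ in $\R^2$. The Fourier transform in $x_n$ and Young's inequality in $t$ give $\|w\|_2+\|w''\|_2\le C\|v'\|_2$. Since $K_n\phi=w'(0,\cdot)$, we obtain
$$
\|\phi\|_2\le\|F\|_2+C\|K\phi\|_2\le C\|F\|_2+C\|\phi\|_2^{1/2}\|F\|_2^{1/2},
$$
and the lemma follows.
\end{proof}

\begin{theorem}\label{ker}
Let $\beta=\beta(t)$. Then $I+\theta\beta\cdot{\cal K}_0$ is invertible in $L_2(\R^{n-1}\times\R)$, and ${\cal R}={\cal K}_0(I+\theta\beta\cdot{\cal K}_0)^{-1}$ is a Calder\'on--Zygmund operator. Its kernel ${\cal R}(x'-y';t,s)$ vanishes for $t<s$ and satisfies
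\begin{equation}\label{Rest}
|D_z^\alpha{\cal R}(z;t,s)|\le C_\alpha(t-s)^{-\frac{n+1+|\alpha|}2}e^{-\sigma|z|^2/(t-s)} .
\end{equation}
If $t$ or $s$ is changed by $h\le(t-s)/2$, the increment of the kernel satisfies the same bound with the additional factor $(h/(t-s))^{1/2}$.
\end{theorem}

\begin{proof}
Let ${\cal E}$ be the class of Volterra kernels that are entire in $\zeta$ and bounded by
$$
C|\zeta|(t-s)^{-\frac12}\exp\big((C|\eta|^2-\sigma|\xi|^2)(t-s)\big).
$$
Powers of $|\zeta|\sqrt{t-s}$ can be absorbed in the exponential. Hence ${\cal E}$ is closed under composition, and it contains $K$, $(t-s)\partial_tK$ and $(t-s)\partial_sK$. Put $V=-\theta\beta\cdot K$, and let $r=\sum_{j\ge1}V^j$ be the sum of the iterated kernels. We claim that $r\in{\cal E}$.

The usual bound for iterated Abel kernels gives
$$
|r|\le C|\zeta|(t-s)^{-\frac12}e^{C|\zeta|^2(t-s)}.
$$
This proves the claim in the region $|\eta|\ge\eps|\xi|$, for any fixed $\eps>0$.

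Let $|\eta|<\eps|\xi|$. By parabolic scaling we may assume $|\xi|=1$. For small $\eps$ the kernel $V_\eps=e^{\eps(t-s)}V(\zeta)$ differs from $V(\xi)$ by at most $C\eps(t-s)^{-1/2}e^{-\nu(t-s)/2}$. By Lemmas \ref{L2} and \ref{cont} we can fix $\eps$ so that $I-V_\eps$ has a bounded causal inverse in $L_2(\R)$.

The kernel $V_\eps^2$ is bounded and decays exponentially. The function $y=\sum_{j\ge2}V_\eps^j(\cdot,s)$ is the unique solution of the Volterra equation $y-V_\eps y=V_\eps^2(\cdot,s)$ that vanishes before $s$. Therefore $\|y\|_2\le C$, and the kernel $\sum_{j\ge4}V_\eps^j=V_\eps^2y$ is bounded. Thus $|r|\le C(1+(t-s)^{-1/2})e^{-\eps(t-s)}$, which proves the claim.

For real $\zeta$, kernels from ${\cal E}$ define uniformly bounded operators in $L_2(\R)$. Plancherel's theorem now gives the invertibility. The Fourier transform of the kernel of ${\cal R}$ is
$$
R=K+K\circ r=K+R\circ V\in{\cal E}.
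$$
We use the first representation for increments in $t$ and the second for increments in $s$. In both cases the increment falls on $K$. For $h\le(t-s)/2$,
$$
\int_s^t\frac{\min\{1,h/(t-\tau)\}\,d\tau}{\sqrt{(t-\tau)(\tau-s)}}
+\int_t^{t+h}\frac{d\tau}{\sqrt{(t+h-\tau)(\tau-s)}}\le C\Big(\frac h{t-s}\Big)^{\frac12}.
$$
So the increments of $R$ obey the bound defining ${\cal E}$ with this additional factor. It remains to invert the Fourier transform along the plane $\eta=\delta z/(t-s)$ with a small $\delta>0$. This gives (\ref{Rest}) and the bound for the increments. Together they imply that the kernel is standard.
\end{proof}

\subsection{Estimates for fields depending on $x'$}

Now let $\beta=\beta(x',t)$. Let $\beta_B(t)$ be its mean over $B\subset\R^{n-1}$, and put
$$
[\beta]=\sup_{P=B\times I}\langle|\beta-\beta_B|\rangle_P .
$$

\begin{lem}\label{vmo}
There is $\delta_0>0$ such that, if $[\beta]\le\delta_0$, then $I+\theta\beta\cdot{\cal K}_0$ has a causal inverse in $X$ of norm at most $C$.
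\end{lem}

\begin{proof}
Let $\phi\in X\cap L_2$, $G={\cal K}_0\phi$ and $F=\phi+\theta\beta\cdot G$. Fix a cube $P=B\times I$, and let ${\cal R}$ be the operator of Theorem \ref{ker} for the field $\beta_B$. Then
$$
G={\cal R}\big(F+\theta(\beta_B-\beta)\cdot G\big).
$$
We have $\langle|\beta-\beta_B|\rangle_{2^jP}\le Cj[\beta]$. To see this, compare $\beta_{2^iB}$ with $\beta_{2^{i-1}B}$ for $1\le i\le j$, cutting the time interval into pieces of length $4^i|I|$.

Take $r>1$ with $r^2<\min\{p,q\}$. Proposition \ref{CZ} (ii), H\"older's inequality and the boundedness of $\beta$ give
$$
G^\#\le C{\cal M}_rF+C[\beta]^{\frac1{rr'}}{\cal M}_{r^2}G .
$$
If $[\beta]$ is small, Proposition \ref{CZ} (i) yields $\|G\|_X\le C\|F\|_X$, and so $\|\phi\|_X\le C\|F\|_X$. By density this holds for all $\phi\in X$, and Lemma \ref{cont} applies.
\end{proof}

\section{Solvability in a bounded cylinder of class ${\cal C}^1$}\label{bdd}

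We write $\gamma\in{\rm VMO}_x$ if
$$
\lim_{r\to0}\ \sup\ \frac1{r^{2n}}\int_I\int_\Delta\int_\Delta|\gamma(x,t)-\gamma(y,t)|\,dS_xdS_ydt=0,
$$
where the supremum is taken over surface balls $\Delta$ of radius $r$ and intervals $I\subset(0,T)$ of length $r^2$. This puts no restriction on the dependence on $t$. It holds, for example, if $\gamma$ is continuous in $x$ uniformly in $t$.

By a solution of (\ref{P}) we mean a function $u$ with the following properties. After extension by zero for $t\le0$, it has locally bounded derivatives $\partial_tu$, $D^2u$ and satisfies ${\cal L}_0u=0$ in $\Omega\times(-\infty,T)$. Its gradient has a non-tangential limit almost everywhere on $\Sigma$, and this limit satisfies $\gamma\cdot Du=g$.

\begin{theorem}\label{C1}
Let $\Omega$ be a bounded ${\cal C}^1$ domain, and let $\gamma\in{\rm VMO}_x$ satisfy {\rm(\ref{obl})}. Let $X=L_{p,q}$ or $X=\widetilde L_{p,q}$, $1<p,q<\infty$. Then for every $g\in X(\Sigma)$ problem {\rm(\ref{P})} has exactly one solution with ${\cal N}(Du)\in X(\Sigma)$. For $\mu>1-\frac1p$ this solution satisfies
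$$
\|{\cal N}(Du)\|_{X(\Sigma)}+\|d^\mu\partial_tu\|_{X(Q)}+\|d^\mu D^2u\|_{X(Q)}\le C\|g\|_{X(\Sigma)},
$$
with $C$ independent of $g$.
\end{theorem}

\begin{proof}
{\it Existence.} The field $\beta$ in (\ref{ie}) is bounded, belongs to ${\rm VMO}_x$, and satisfies $\beta\cdot\bn=2A\bn\cdot\bn$. We show that $I+\beta\cdot{\cal K}$ is invertible in $X(\Sigma)$.

Fix $x^0\in\partial\Omega$ and rotate the axes so that $\bn(x^0)=-e_n$. Given $\lambda>0$, for all small $\rho$ the boundary near $x^0$ is the graph, over a cube $B$ of side $\rho$, of a function $\psi\in{\cal C}^1(\R^{n-1})$ with $|D\psi|\le\lambda$. On $B\times(0,T)$ the field $\beta^0=(\beta',-2a^{nn})$ differs from $\beta$ by at most $C\lambda$. Extend $\beta'$ to all $x'$ by even reflections in the faces of $B$, and by zero to $t\notin(0,T)$.

Then $[\beta^0]\to0$ as $\rho\to0$. Indeed, the reflections fold a cube of side $r\le\rho$ into a cube of the same side in $B$, with bounded multiplicity. For $r>\rho$, means over the cube are bounded by a constant times means over $B$, and the time interval is covered by intervals of length $\rho^2$.

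Let $\phi$ be supported over $\frac12B$, and take all norms over the time interval $(0,\tau)$, $\tau\le1$. Outside $B$ the norm of ${\cal K}_0\phi$ is at most $C_\rho\tau^{1/2}\|\phi\|_X$, by (\ref{gauss}). Lemmas \ref{vmo} and \ref{pot} (ii) therefore give
$$
\|\phi\|_X\le C\|\phi+\theta\beta^0\cdot{\cal K}_0\phi\|_X
\le C\|\phi+\theta\beta\cdot{\cal K}\phi\|_X+(C\lambda+C_\rho\tau^{\frac12})\|\phi\|_X .
$$
We choose $\lambda$, then $\rho$, then $\tau$, and absorb the last term.

Take a finite smooth partition of unity $\{\eta_i(x)\}$ subordinate to such patches, and apply the last estimate to each $\eta_i\phi$. The commutator of ${\cal K}$ with $\eta_i$ has a kernel bounded by $C(t-s)^{-n/2}e^{-\sigma|x-y|^2/(t-s)}$, so its norm is $O(\tau^{1/2})$. After decreasing $\tau$ we obtain $\|\phi\|_X\le C\|\phi+\theta\beta\cdot{\cal K}\phi\|_X$ for all $\phi$ and all $\theta\in[0,1]$. By Lemma \ref{cont}, the operator $I+\beta\cdot{\cal K}$ is invertible on $(0,\tau)$. The same holds on every interval of length at most $\tau$. Since ${\cal K}$ is bounded and causal, finitely many steps cover $(0,T)$.

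Let $\phi$ solve (\ref{ie}). By Lemma \ref{pot}, $u={\cal S}\phi$ solves (\ref{P}), and the norms of ${\cal N}(Du)$ and ${\cal N}(d\,D^2u)$ are bounded by $C\|g\|_X$. The weighted estimate follows by integration in a transversal direction, because $(\mu-1)p>-1$ and $|\partial_tu|\le C|D^2u|$.

{\it Uniqueness.} Let $u$ be a solution with $g=0$. The conormal field $A\bn$ satisfies our assumptions. So there is $\phi\in X$ such that $w=u-{\cal S}\phi$ has $A\bn\cdot Dw=0$ on $\Sigma$.

Let $f\in{\cal C}_0^\infty(Q)$ and $r=\min\{p,q\}$. Take the backward volume potential of $f$, and correct it by the existence part with time reversed. We obtain a function $v$ that vanishes near $t=T$ and satisfies
$$
-\partial_tv-a^{ij}D_iD_jv=f,\qquad A\bn\cdot Dv=0\ \mbox{ on }\Sigma,\qquad {\cal N}(Dv)\in L_{r'} .
$$
Shift $\partial\Omega$ inwards along a smooth field close to $-\bn$, and apply Green's formula in the smaller cylinders. It expresses $\int_Qwf$ as the integral of $vA\bn\cdot Dw-wA\bn\cdot Dv$ over the shifted lateral boundary. There $|w|\le C(1+{\cal N}(Dw))$ and $|v|\le C(1+{\cal N}(Dv))$, as one sees by integrating along the field. By dominated convergence, $\int_Qwf=0$. Hence $u={\cal S}\phi$. Now (\ref{ie}) gives $\phi=0$.
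\end{proof}

\section{Oblique derivative problem in a Lipschitz cylinder}\label{lip}

From now on $T=1$. Let ${\cal A}(x,t)$ be a real, bounded, uniformly elliptic matrix, not necessarily symmetric. A weak solution of the conormal problem with zero initial data is a function $u\in L_2((0,1)\to W^1_2(\Omega))$ such that
\begin{equation}\label{weak}
\int_Q(-u\,\partial_t\eta+{\cal A}Du\cdot D\eta)\,dxdt=\int_\Sigma g\eta\,dSdt
\end{equation}
for all $\eta\in{\cal C}_0^\infty(\R^n\times(-\infty,1))$. Local weak solutions are defined with test functions supported in a given box. The next statement is the De Giorgi--Nash theory \cite[Ch.~III]{LSU}, applied after flattening and even reflection.

\begin{prop}\label{DGN}
Let $\Omega$ be a bounded Lipschitz domain or a Lipschitz graph domain, and let $g\in L_2\cap L_\infty$. Then {\rm(\ref{weak})} has a unique solution. Its energy norm and a H\"older norm in $\overline Q$ are bounded in terms of the norms of $g$, the ellipticity constants and the Lipschitz character of $\Omega$. Bounded local solutions with $g=0$ satisfy such estimates in smaller boxes, in terms of their supremum.
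\end{prop}

In this section $n=2$, and points are written $(x,y)$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let ${\bf t}=-J\bn$ be the unit tangent. We have
\begin{equation}\label{null}
\int_\Omega JDu\cdot D\eta\,dxdy=-\int_{\partial\Omega}u\;{\bf t}\cdot D\eta\,dS .
\end{equation}
Hence, for ${\cal A}=I+k(t)J$, identity (\ref{weak}) is the weak form of
\begin{equation}\label{heat}
\partial_tu=\Delta u\ \mbox{ in }Q,\qquad (\bn+k(t){\bf t})\cdot Du=g\ \mbox{ on }\Sigma,\qquad u|_{t=0}=0 .
\end{equation}

Let $\Omega_0$ be the half-plane $\{y>0\}$, or a smooth bounded domain that coincides with it in the square $(-2,2)^2$. For a function $\psi$ supported in $[-1,1]$, with Lipschitz constant at most $\frac12$, let $\Omega_\psi$ be obtained by replacing the segment $[-1,1]$ of the boundary by the graph of $\psi$.

We fix a smooth function $g$, with bounded support and vanishing in the square, such that the solution of (\ref{heat}) for $\psi=0$, $k=0$ has $\partial_xu\not\equiv0$ on $(-1,1)\times\{0\}\times(0,1)$. In the half-plane take any non-zero $g\ge0$ in ${\cal C}_0^\infty((2,3)\times(0,1))$. In a bounded domain take the normal derivative of a heat kernel with a distant pole on the $x$-axis. Let $u[\psi,k]$ be the weak solution of (\ref{heat}) in $\Omega_\psi$, and let $f[\psi,k](x,t)$ be its value at $(x,\psi(x),t)$.

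For $f$ continuous on $[-1,1]\times[0,1]$ put
$$
{\cal V}(f)=\int_0^1\mathop{\rm Var}_{[-1,1]}f(\cdot,t)\,dt .
$$
This functional is lower semicontinuous under uniform convergence. In particular, if $f$ is the trace of a continuous weak solution $u$, then
\begin{equation}\label{VN}
{\cal V}(f)\le\liminf_{\delta\to0}\frac C\delta\int_0^1\int_{-1}^1\int_\delta^{2\delta}|Du(x,\psi(x)+y,t)|\,dydxdt .
\end{equation}
By Fubini's theorem, the right-hand side is dominated by the integral of ${\cal N}(Du)$ over the part $|x|<2$ of the boundary. The same is true for the function $\widetilde{\cal N}(Du)$ of \cite{KP}, in which $|Du|$ is first averaged over Whitney boxes.

\begin{theorem}\label{Lip}
For every $\lambda\in(0,\frac12]$ there exist $\psi$ with Lipschitz constant at most $\lambda$ and $k\in L_\infty(0,1)$ such that ${\cal V}(f[\psi,k])=\infty$. Consequently, for the weak solution of {\rm(\ref{heat})} in $\Omega_\psi$, the function ${\cal N}(Du)$ belongs to no $L_p(\Sigma)$, $1\le p\le\infty$.
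\end{theorem}

The mechanism is as follows. A large $k$ turns the tangential derivative into a large heat flux through the boundary. When $k$ is switched off, bumps of the boundary turn the stored heat into a large tangential derivative. On the flat parts this can be repeated at a smaller scale.

We extend solutions below the graph as constants in $y$. By a $(\psi,k)$-solution in a box we mean a bounded local weak solution of (\ref{heat}), with $g=0$, in the part of the box where $y>\psi(x)$.

\begin{lem}\label{comp}
Let $\psi_j\to\psi$ uniformly, with bounded Lipschitz constants, and let $k_j\to k$ weakly$^*$ in $L_\infty$. Then every uniformly bounded sequence of $(\psi_j,k_j)$-solutions has a subsequence converging locally uniformly to a $(\psi,k)$-solution. In the setting of Theorem {\rm\ref{Lip}}, $f[\psi_j,k_j]\to f[\psi,k]$ uniformly on $[-1,1]\times[0,1]$.
\end{lem}

\begin{proof}
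By Proposition \ref{DGN}, a subsequence of the solutions $u_j$ converges locally uniformly, and the gradients converge weakly. Only the skew-symmetric term in (\ref{weak}) needs attention. By (\ref{null}), its part on the graph is
$$
-\iint k_j(t)\,u_j\,\big(\partial_x\eta+\psi_j'(x)\partial_y\eta\big)\Big|_{y=\psi_j(x)}dxdt .
$$
The product $k_j(t)\psi_j'(x)$ converges weakly$^*$ to $k\psi'$, because the factors depend on different variables. So we can pass to the limit. The last assertion follows from the uniqueness of weak solutions.
\end{proof}

\subsection{A periodic solution}

Fix a smooth, non-constant, $1$-periodic function $h\ge0$ with $|h'|\le\lambda/2$ that vanishes on $E=(0,\frac12)$. Fix a smooth $1$-periodic function $H$ that equals $0$ on $(0,\frac14)$ and $1$ on $(\frac12,\frac34)$. Let $F$ be the union of these two intervals.

\begin{lem}\label{cell}
For every $M\ge1$ there is a bounded function $\chi$ on $\{y>h(x)\}\times\R$, $1$-periodic in $x$ and $t$, such that $U=x+\chi$ is an $(h,MH')$-solution in every box. If $M$ is large enough, then
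\begin{equation}\label{amp}
\int_F\int_E|\partial_xU(x,0,t)|\,dxdt>4 .
\end{equation}
\end{lem}

\begin{proof}
Let $k=MH'$. Let $\Pi$ be the domain $\{y>h(x)\}$ with $x$ taken modulo $1$, and let $\Pi_L=\Pi\cap\{y<L\}$. The equation for $\chi$ is
\begin{equation}\label{chi}
\int_\Pi\big(\partial_t\chi\,\eta+(I+kJ)D\chi\cdot D\eta\big)=-\int_0^1(h'+k)\,\eta(x,h(x))\,dx .
\end{equation}
Take $\rho\in{\cal C}_0^\infty(1,2)$ with integral $1$, and put $\chi=z-MH(t)\rho(y)$. Then $z$ must satisfy the same identity with the right-hand side
$$
\ell_t(\eta)=-\int_0^1(h'+k)\,\eta(x,h(x))\,dx+k\int_\Pi\rho\eta+MH\int_\Pi\rho'\partial_y\eta .
$$
This functional vanishes on constants. Hence $|\ell_t(\eta)|\le CM\|D\eta\|_{L_2(\Pi_2)}$. In this proof $C$ does not depend on $M$.

We first solve the problem in $\Pi_L$, $L>2$, for functions of zero mean and with the natural condition at $y=L$. The period map is a contraction in $L_2$, so there is a time-periodic solution. The skew-symmetric term drops out of the energy identity. Therefore $\|Dz\|_2\le CM$, the norm being taken over one period. Testing with $\eta=\rho$ shows that the oscillation in $t$ of $\int\rho z$ is at most $CM$. After subtracting constants we can let $L\to\infty$. We obtain a periodic solution of (\ref{chi}) with $\|D\chi\|_2\le CM$.

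For $y>1$ the function $\chi$ is caloric and has finite energy. It is therefore a constant plus a series in the functions
$$
\exp\Big(2\pi i(jx+lt)-y\sqrt{4\pi^2j^2+2\pi il}\,\Big),\qquad (j,l)\ne(0,0),
$$
where the real part of the root is at least $\sqrt\pi$. We take the constant to be zero. Then $|\chi|+|D\chi|\le CMe^{-y}$ for $y\ge2$, and so $\|\chi\|_2\le CM$. The boundary and $k$ are smooth, so $\chi$ is bounded. Letting $\eta\to1$ in (\ref{chi}), we find that $\int_\Pi\chi+MH$ does not depend on $t$.

Suppose that (\ref{amp}) fails along a sequence $M\to\infty$. Let $w$ be a weak limit of $\chi/M$. Then $w$ decays exponentially in $y$, and
\begin{equation}\label{mass}
\int_\Pi w(\cdot,t)+H(t)={\rm const}.
\end{equation}
For $t\in F$ we have $k=0$, so there $w$ is caloric and satisfies the homogeneous Neumann condition. Near $E\times\{0\}\times F$ the even extensions of $\chi/M$ in $y$ are caloric, and they converge with all derivatives. Since (\ref{amp}) fails, $\partial_xw=0$ on $E\times\{0\}\times F$.

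Thus the caloric function $\partial_xw$ has zero Cauchy data on this set. By the equation, all its derivatives vanish there. Caloric functions are analytic in the space variables, so $\partial_xw=0$ in $\Pi\times F$. The Neumann condition now gives $\partial_yw=0$ on the boundary. As $\partial_yw$ is locally independent of $x$, it vanishes near any boundary point where $h'\ne0$. By analyticity it vanishes in $\Pi\times F$. Since $w$ decays, $w=0$ for $t\in F$. This contradicts (\ref{mass}), because $H$ takes two different values on $F$.
\end{proof}

We fix $M$ for which (\ref{amp}) holds. Put $Z_r=(-r,r)^2\times(-r^2,r^2)$.

\begin{lem}\label{AL}
For every $(h,MH')$-solution $W$ in $Z_R$, $R\ge1$, there is $\xi\in\R$ such that
$$
\osc_{Z_r}(W-\xi U)\le C(r/R)^{3/2}\osc_{Z_R}W,\qquad 1\le r\le R .
$$
The constant $C$ does not depend on $W$ and $R$.
\end{lem}

\begin{proof}
Let $w$ be a $(0,0)$-solution in $Z_1$ with oscillation at most $1$. By even reflection, $|\partial_xw(0)|\le C_0$ and $\osc_{Z_\vartheta}(w-x\,\partial_xw(0))\le C_0\vartheta^2$ for $\vartheta\le\frac12$. Fix $\vartheta$ with $C_0\vartheta^2<\vartheta^{3/2}$.

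There is $R_0\ge1/\vartheta$ with the following property. If $R\ge R_0$ and $W$ is a solution in $Z_R$, then for some $\xi_0$
$$
|\xi_0|\le C_0R^{-1}\osc_{Z_R}W,\qquad \osc_{Z_{\vartheta R}}(W-\xi_0U)\le\vartheta^{3/2}\osc_{Z_R}W .
$$
Indeed, otherwise we normalize a sequence of counterexamples with $R\to\infty$ and rescale them to $Z_1$. We have $R^{-1}h(Rx)\to0$ and $R^{-1}U(Rx,Ry,R^2t)\to x$ uniformly, and $MH'(R^2t)\to0$ weakly$^*$. Lemma \ref{comp} gives a limit $w$, and we obtain a contradiction with the choice of $\vartheta$.

We apply this property to $W-\xi_0U$ in $Z_{\vartheta R}$, and continue as long as $\vartheta^jR\ge R_0$. This gives numbers $\xi_j$ with $|\xi_j|\le C_0\vartheta^{j/2}R^{-1}\osc_{Z_R}W$. Since $\osc_{Z_r}U\le Cr$ for $r\ge1$, the number $\xi=\sum\xi_j$ has the required property. For $R<R_0$ take $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Lip}}

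We construct smooth functions $\psi_j$, $k_j$ and open sets $E_j\subset(-1,1)$, $F_j\subset(0,1)$ such that
$$
|\psi_j'|\le\lambda,\qquad |k_j|\le M\max|H'|,\qquad \psi_j'=0\ \mbox{ on }E_j,\qquad k_j=0\ \mbox{ on }F_j .
$$
Put $f_j=f[\psi_j,k_j]$ and $I_j=\int_{F_j}\int_{E_j}|\partial_xf_j|\,dxdt$. We shall have $I_{j+1}\ge2I_j$. We start from $\psi_0=0$, $k_0=0$, $E_0=(-1,1)$ and $F_0=(0,1)$. Then $I_0>0$ by the choice of $g$.

Suppose that step $j$ is done. Choose finite unions of closed intervals $E'\subset E_j$ and $F'\subset F_j$ such that $E'\times F'$ carries at least $\frac34$ of the integral $I_j$. Take $\alpha_1\in{\cal C}_0^\infty(E_j)$ and $\alpha_2\in{\cal C}_0^\infty(F_j)$ with values in $[0,1]$, equal to $1$ near $E'$ and $F'$ respectively. Put
$$
\psi^\eps=\psi_j+\eps\alpha_1(x)h(x/\eps),\qquad k^\eps=k_j+\alpha_2(t)MH'(t/\eps^2).
$$
For small $\eps$ these functions obey the same bounds as $\psi_j$ and $k_j$. Let $u^\eps=u[\psi^\eps,k^\eps]$ and $f^\eps=f[\psi^\eps,k^\eps]$. By Lemma \ref{comp}, $f^\eps\to f_j$ uniformly.

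Let $(x_0,t_0)$ be a point of the lattice $\eps\mathbb Z\times\eps^2\mathbb Z$ in $E'\times F'$. The function
$$
W(x,y,t)=\eps^{-1}u^\eps\big(x_0+\eps x,\ \psi_j(x_0)+\eps y,\ t_0+\eps^2t\big)
$$
is an $(h,MH')$-solution in $Z_{r_0/\eps}$, with oscillation at most $C/\eps$. Here $r_0$ and $C$ do not depend on $\eps$ or on the lattice point. By Lemma \ref{AL} there is $\xi$ such that
\begin{equation}\label{two}
\osc_{Z_{r/\eps}}(W-\xi U)\le Cr^{3/2}/\eps,\qquad \eps\le r\le r_0 .
\end{equation}

First fix $r$, and compare the boundary values at $x=0$ and $x=r/(2\eps)$ for $t=0$. We get
$$
\big|f^\eps(x_0+r/2,t_0)-f^\eps(x_0,t_0)-\xi\,(r/2+O(\eps))\big|\le Cr^{3/2}.
$$
The function $f_j$ is smooth near $E'\times F'$. Letting $\eps\to0$ and then $r\to0$, we see that $\xi-\partial_xf_j(x_0,t_0)\to0$, uniformly over the lattice points.

Next take $r=\eps$ in (\ref{two}). The oscillation of $W-\xi U$ in $Z_1$ is $O(\eps^{1/2})$. By even reflection, $\partial_x(W-\xi U)=O(\eps^{1/2})$ on compact subsets of $E\times\{0\}\times F$. By (\ref{amp}), the integral of $|\partial_xf^\eps|$ over $(x_0+\eps E)\times(t_0+\eps^2F)$ is at least
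$$
\eps^3\big(4|\partial_xf_j(x_0,t_0)|-o(1)\big).
$$
Let $E_{j+1}$ be the union of the sets $x_0+\eps E$, and let $F_{j+1}$ be the union of the sets $t_0+\eps^2F$. Then $(\psi^\eps)'=0$ on $E_{j+1}$ and $k^\eps=0$ on $F_{j+1}$. Summation over the lattice points gives a Riemann sum, so
$$
\liminf_{\eps\to0}\int_{F_{j+1}}\int_{E_{j+1}}|\partial_xf^\eps|\,dxdt\ge4\cdot\tfrac34I_j .
$$
Thus $(\psi_{j+1},k_{j+1})=(\psi^\eps,k^\eps)$ will do for every sufficiently small $\eps$.

By lower semicontinuity there is $\delta_j>0$ such that ${\cal V}(f)\ge I_j/2$ whenever $\|f-f_j\|_\infty\le\delta_j$. We choose the successive values of $\eps$ so small that $\|f_m-f_j\|_\infty<\delta_j$ for all $m>j$. Along a subsequence, $\psi_m\to\psi$ uniformly and $k_m\to k$ weakly$^*$. By Lemma \ref{comp}, ${\cal V}(f[\psi,k])\ge I_j/2\ge2^{j-1}I_0$ for every $j$. The last assertion of the theorem follows from (\ref{VN}).\qed

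\section{The Neumann problem in the half-space}\label{neu}

Following \cite{KP}, we call the Neumann problem in $\R^n_+$ solvable in $L_p$ if its weak solutions satisfy
\begin{equation}\label{Np}
\|\widetilde{\cal N}(Du)\|_p\le C\|g\|_p .
\end{equation}

\subsection{Symmetric parabolic operators}

\begin{theorem}\label{sym}
Let $n\ge2$. There is a real, symmetric, bounded, uniformly elliptic matrix ${\cal A}(x_1,t)$ such that estimate {\rm(\ref{Np})} for $\partial_t-\dv({\cal A}D)$ in $\R^n_+\times(0,1)$ fails for every $p\in[1,\infty]$.
\end{theorem}

\begin{proof}
Take $\psi$, $k$ and $g$ from Theorem \ref{Lip}, with $\Omega_0$ the half-plane, and let $M_0=\|k\|_\infty$. We first realize each matrix $I+\kappa J$, $|\kappa|\le M_0$, as the homogenized matrix of a symmetric medium.

Let $\langle\cdot\rangle$ be the mean of a $1$-periodic function of $s$. For $0<r<1$ put
$$
j_1=1+\frac r{2\pi}\sin2\pi s,\qquad a=\frac{j_1}{1-j_1'},\qquad m=\langle a\,(j_1')^2\rangle .
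$$
Since $m\to\infty$ as $r\to1$, we can fix $r$ with $m\ge2M_0^2$. Put
$$
j_2=\frac\kappa m\,aj_1',\quad b=\frac{j_2}a+j_2',\quad \delta=1-\frac{\kappa^2}m,\qquad
B_\kappa(s)=\begin{pmatrix}a&ab\\ab&ab^2+\delta\end{pmatrix}.
$$
These symmetric matrices are bounded and elliptic, uniformly in $\kappa$.

For $\xi\in\R^2$ let $j=\xi_1j_1+\xi_2j_2$ and $w=\xi_1x+\xi_2y-j(x-t)$. Since $j/a+j'=\xi_1+b\xi_2$, we have
$$
B_\kappa(x-t)Dw=(j,\ bj+\delta\xi_2),\qquad \partial_tw=\dv(B_\kappa Dw).
$$
So $w$ solves the parabolic cell problem. Using $1=j_1/a+j_1'$ and $\langle j_1j_1'\rangle=0$, we compute
$$
\langle j_1\rangle=1,\qquad\langle j_2\rangle=\kappa,\qquad\langle bj_1\rangle=-\kappa,\qquad\langle bj_2\rangle=\kappa^2/m .
$$
The mean flux is therefore $(I+\kappa J)\xi$. The homogenization theorem \cite[Ch.~2]{BLP} now gives the following local statement. Suppose that solutions $u_\eps$ of the equations with the matrices $B_\kappa(x/\eps-t/\eps^2)$ converge to $u$ weakly in $L_2$, together with their gradients. Then their fluxes converge weakly to $(I+\kappa J)Du$.

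Fix an integer $l\ge1$. By Lemma \ref{comp} and lower semicontinuity, there is a step function $\kappa(t)$ with $|\kappa|\le M_0$ and ${\cal V}(f[\psi,\kappa])>l$. Solve (\ref{weak}) in $\Omega_\psi$ with the matrix $B_{\kappa(t)}(x/\eps-t/\eps^2)$. The fluxes converge on each interval where $\kappa$ is constant, so we can pass to the limit in (\ref{weak}). By Proposition \ref{DGN} the solutions converge to $u[\psi,\kappa]$ locally uniformly up to the boundary. Hence for small $\eps$ the trace has ${\cal V}>l$.

Flatten the boundary by the map $y\mapsto y-\psi(x)$. We get symmetric matrices ${\cal A}_l(x,t)$, with ellipticity constants independent of $l$, and solutions $u_l$ in the half-plane with the same data $g$. By (\ref{VN}) and H\"older's inequality, $\|\widetilde{\cal N}(Du_l)\|_p\ge l/C$ for every $p$. If $n>2$, we add an identity block in the remaining tangential variables. We then multiply $u_l$ and $g$ by the heat kernel in these variables, taken at time $t+1$.

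Finally, let ${\cal A}$ on the time interval $(2^{-l},2^{1-l})$ be a parabolically rescaled copy of ${\cal A}_l$. The solution with the rescaled data vanishes before this interval and equals the rescaled $u_l$ on it. Estimate (\ref{Np}) is scale invariant, so it cannot hold with any constant.
\end{proof}

\subsection{Elliptic operators}

For $n\ge3$ a second tangential variable can replace time. A weak solution is now a function with $Du\in L_2(\R^n_+)$ such that $\int{\cal A}Du\cdot D\eta\,dx=\int g\eta\,dx'$ for all $\eta\in{\cal C}_0^\infty(\R^n)$. It is unique up to a constant. The Carleson condition of \cite{DPR,DHP} means that $x_n|D{\cal A}|$ is bounded and that $x_n\sup_{|y-x|<x_n/2}|D{\cal A}(y)|^2dx$ is a Carleson measure.

\begin{theorem}\label{ell}
Let $n\ge3$. There is a real bounded matrix ${\cal A}(x')$, with symmetric part $I$, and there is a continuous function $g=O((1+|x'|)^{-n})$, with the following property. The weak solution of the Neumann problem for $\dv({\cal A}D)$ in $\R^n_+$ has a continuous trace with compact support that is not of bounded variation. Consequently {\rm(\ref{Np})} fails for every $p\in[1,\infty]$. The same holds for a real bounded matrix, with symmetric part $I$, that satisfies the Carleson condition.
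\end{theorem}

\begin{proof}
For a Lipschitz function $\Phi$ on $\R^n_+$ define ${\cal A}$ by
$$
{\cal A}Du\cdot D\eta=Du\cdot D\eta+\det\frac{\partial(u,\Phi,\eta)}{\partial(x_1,x_2,x_n)} .
$$
Let $\Psi$ and $f$ be the traces of $\Phi$ and $u$, and let $b=(-D_2\Psi,D_1\Psi,0,\dots,0)$. By Stokes' formula,
\begin{equation}\label{form}
\int{\cal A}Du\cdot D\eta\,dx=\int Du\cdot D\eta\,dx-\int f\,b\cdot D'\eta\,dx' .
\end{equation}
So the Neumann problem depends only on $\Psi$. It is the oblique derivative problem $\Delta u=0$, $-D_nu+b\cdot D'u=g$. In terms of $f$ it reads
\begin{equation}\label{Lam}
\Lambda f+b\cdot D'f=g,\qquad \Lambda=(-\Delta')^{1/2}.
\end{equation}
The extension $\Phi=\Psi(x')$ gives a matrix independent of $x_n$. The mollification of $\Psi$ at scale $x_n$ is another Lipschitz extension. For it, the entries of $x_nD^2\Phi$ are convolutions of $D'\Psi\in L_\infty$ with dilates of test functions of zero mean. The standard Carleson measure estimate for such convolutions shows that its matrix satisfies the Carleson condition. It therefore suffices to construct $\Psi$, $f$ and $g$.

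Let $h$ and $E$ be as in Section \ref{lip}, and let $\chi$ be the periodic function of one variable with zero mean and $\Lambda\chi=-h'$. Then $\chi'=\Lambda h$. This function is negative on $E$, because $h\ge0$ vanishes there. Fix $M$ with $M\int_E|\chi'|=8$.

Suppose that $\Psi$ and $f$ are smooth and supported in the unit ball, that $|D'\Psi|\le M\max|h'|+1$, and that $D'\Psi=0$ on an open subset $G$ of the ball. Define $g$ by (\ref{Lam}), and put $I_*=\max_{i=1,2}\int_G|D_if|$. We start from $\Psi=0$, any $f\ne0$, and $G$ the whole ball. We show how to double $I_*$ with an arbitrarily small change of $g$.

We may assume that the maximum is attained for $i=2$; otherwise interchange $x_1$, $x_2$ and change the sign of $\Psi$. Take $\alpha\in{\cal C}_0^\infty(G)$ with $0\le\alpha\le1$ and $\int\alpha|D_2f|\ge I_*/2$. Put
$$
\Psi^\eps=\Psi+\eps M\alpha\,h(x_1/\eps),\qquad f^\eps=f+\eps M\alpha\,D_2f\,\chi(x_1/\eps).
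$$
The bound for $D'\Psi$ persists for small $\eps$. On the support of $\alpha$ we have $b=0$, $b^\eps=M\alpha h'(x_1/\eps)e_2+O(\eps)$ and $D_2(f^\eps-f)=O(\eps)$. Hence
$$
b^\eps\cdot D'f^\eps=b\cdot D'f+M\alpha\,D_2f\,h'(x_1/\eps)+O(\eps).
$$
For $\zeta\in{\cal C}_0^\infty$, the function $\Lambda(\zeta e^{i\tau x_1})-|\tau|\zeta e^{i\tau x_1}$ is bounded uniformly in $\tau$, since $\big||\xi+\tau e_1|-|\tau|\big|\le|\xi|$. Expanding $\chi$ in a Fourier series, we get
$$
\Lambda f^\eps=\Lambda f-M\alpha\,D_2f\,h'(x_1/\eps)+O(\eps).
$$
The oscillating terms cancel. For $|x'|>2$ the kernel of $\Lambda$ gives $\Lambda(f^\eps-f)=O(\eps|x'|^{-n})$. Thus $|g^\eps-g|\le C\eps(1+|x'|)^{-n}$.

On the open set $G^\eps=G\cap\{x_1/\eps\in E+\mathbb Z\}$ we have $D'\Psi^\eps=0$, and
$$
\liminf_{\eps\to0}\int_{G^\eps}|D_1f^\eps|\ge8\int\alpha|D_2f|-\int_G|D_1f|\ge3I_* .
$$
So $I_*$ is at least doubled for all small $\eps$.

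Repeat this step with rapidly decreasing $\eps$. Then $\Psi_j$, $f_j$ and $(1+|x'|)^ng_j$ converge uniformly. Denote the limits of $\Psi_j$, $f_j$, $g_j$ by $\Psi$, $f$, $g$. The function $\Psi$ is Lipschitz, and $b_j\to b$ weakly$^*$. By lower semicontinuity, exactly as in the proof of Theorem \ref{Lip}, we can ensure that $f$ has infinite total variation.

The harmonic extensions $u_j$ of $f_j$ satisfy $\int|Du_j|^2=\int g_jf_j\le C$, because $\dv b_j=0$. We can therefore pass to the limit in (\ref{form}). The harmonic extension of $f$ is then the weak solution with data $g$. By the stationary analogue of (\ref{VN}), the function $\widetilde{\cal N}(Du)$ is not locally integrable.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AEN} P.~Auscher, M.~Egert, K.~Nystr\"om, $L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients, J. Eur. Math. Soc. 22 (2020).

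\bibitem{AL} M.~Avellaneda, F.-H.~Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, Asymptotic Analysis for Periodic Structures, North-Holland, 1978.

\bibitem{Br} R.~M.~Brown, The initial-Neumann problem for the heat equation in Lipschitz cylinders, Trans. Amer. Math. Soc. 320 (1990).

\bibitem{Ch} M.~Christ, Lectures on Singular Integral Operators, CBMS 77, AMS, 1990.

\bibitem{Da} G.~David, Wavelets and Singular Integrals on Curves and Surfaces, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem{DHP} M.~Dindo\v s, S.~Hofmann, J.~Pipher, Regularity and Neumann problems for operators with real coefficients satisfying Carleson conditions, J. Funct. Anal. 285 (2023).

\bibitem{DLP} M.~Dindo\v s, L.~Li, J.~Pipher, The $L^p$ Neumann problem for parabolic operators with coefficients satisfying small Carleson condition, arXiv:2606.09614.

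\bibitem{DPR} M.~Dindo\v s, J.~Pipher, D.~Rule, Boundary value problems for second-order elliptic operators satisfying a Carleson condition, Comm. Pure Appl. Math. 70 (2017).

\bibitem{DG} H.~Dong, C.~Gallarati, Higher-order parabolic equations with VMO assumptions and general boundary conditions with variable leading coefficients, Int. Math. Res. Not. (2020).

\bibitem{DJK} H.~Dong, P.~Jung, D.~Kim, $L_p$-estimates of the conormal derivative problem for parabolic equations with time measurable coefficients and $A_p$-weights, arXiv:2510.21139.

\bibitem{DK} H.~Dong, D.~Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{DL} H.~Dong, Z.~Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.

\bibitem{FR} E.~B.~Fabes, N.~M.~Rivi\`ere, Dirichlet and Neumann problems for the heat equation in $C^1$-cylinders, Proc. Sympos. Pure Math. 35, Part 2, AMS, 1979.

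\bibitem{HKMP} S.~Hofmann, C.~Kenig, S.~Mayboroda, J.~Pipher, The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients, Math. Ann. 361 (2015).

\bibitem{KKPT} C.~Kenig, H.~Koch, J.~Pipher, T.~Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, Adv. Math. 153 (2000).

\bibitem{KP} C.~Kenig, J.~Pipher, The Neumann problem for elliptic equations with non-smooth coefficients, Invent. Math. 113 (1993).

\bibitem{KR} C.~Kenig, D.~Rule, The regularity and Neumann problem for non-symmetric elliptic operators, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{KN0} V.~Kozlov, A.~Nazarov, The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients, Math. Nachr. 282 (2009).

\bibitem{KN} V.~Kozlov, A.~Nazarov, Oblique derivative problem for non-divergence parabolic equations with discontinuous in time coefficients, arXiv:1301.4415.

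\bibitem{Kr1} N.~V.~Krylov, The heat equation in $L_q((0,T),L_p)$-spaces with weights, SIAM J. Math. Anal. 32 (2001).

\bibitem{Kr2} N.~V.~Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007).

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, AMS, 1968.

\bibitem{LST} N.~Q.~Le, Q.~Sun, H.~V.~Tran, Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three, arXiv:2608.13380.

\bibitem{Ma} A.~Mas, Variation for singular integrals on Lipschitz graphs: $L^p$ and endpoint estimates, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{Sym} A counterexample to the global $L^2$ Dirichlet estimate for parabolic equations with symmetric coefficients, preprint, arXiv:2612.14813.

\end{thebibliography}

\end{document}
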